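\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}

\title[The endpoint orthonormal Strichartz estimate]{A short proof of the endpoint orthonormal Strichartz estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B45; Secondary 47B10, 42B37, 35Q41.}
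\keywords{Orthonormal Strichartz estimates, weak Schatten classes, Boas--Bellman inequality, random sampling.}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Hadama and Toyoshima on the endpoint orthonormal Strichartz estimate in the Keel--Tao setting. The hypotheses and conclusions are unchanged, and the constant is explicit. The idea is to sample the level sets of the potential at random, discard samples that are too close to others, and apply a Bessel-type inequality to the finitely many that remain. No dyadic decomposition, spectral localization, absorption argument or interpolation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns Strichartz estimates for orthonormal systems. For one function, the estimate
\[
\big\||e^{it\Delta}\ph|^2\big\|_{L^p_t(\R;L^q_x(\R^d))}\lesssim\|\ph\|_{L^2(\R^d)}^2,
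\qquad \frac2p+\frac dq=d,\quad (d,p,q)\ne(2,1,\infty),
\]
with $p,q\in[1,\infty]$, goes back to Strichartz \cite{Str}, and its range was completed by Keel and Tao \cite{KT}. Adding up such bounds gives the case $\alpha=1$ of
\begin{equation}\label{eq:ONS}
\bigg\|\sum_j\nu_j|e^{it\Delta}\ph_j|^2\bigg\|_{L^p_t(\R;L^q_x(\R^d))}\lesssim\|\nu\|_{\ell^\alpha},
\end{equation}
where $(\ph_j)_j$ is orthonormal in $L^2(\R^d)$. Any larger value of $\alpha$ has to come from orthogonality.

Frank, Lewin, Lieb, and Seiringer \cite{FLLS} obtained \eqref{eq:ONS} with the best exponent $\alpha=2q/(q+1)$ for $q\le1+2/d$, and Frank and Sabin \cite{FS} reached all $q<(d+1)/(d-1)$. At $q=(d+1)/(d-1)$ this estimate is false. The substitute
\begin{equation}\label{eq:conj}
\bigg\|\sum_j\nu_j|e^{it\Delta}\ph_j|^2\bigg\|_{L^{\frac{d+1}{d}}_t(\R;L^{\frac{d+1}{d-1}}_x(\R^d))}\lesssim\|\nu\|_{\ell^{\frac{d+1}{d},1}}
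\end{equation}
was suggested in \cite{FLLS} and formulated as a conjecture in \cite{BHLNS}, where it was also disproved for $d=1$. Hadama and Toyoshima \cite{HT} recently established \eqref{eq:conj} for $d\ge2$ as a special case of an abstract theorem. Our purpose is to give a much simpler proof of that theorem.

\subsection{Setting and main abstract result}
We work with the following data.
\begin{itemize}
\item An interval $I\subset\R$, bounded or not.
\item A $\sigma$-finite measure space $(X,\mu)$ with $L^2(X)$ separable.
\item A separable complex Hilbert space $H$, and operators $U(t):H\to L^2(X)$ for $t\in I$.
\end{itemize}

\begin{definition}[Lorentz norms]
If $\nu_1^*\ge\nu_2^*\ge\cdots$ is the decreasing rearrangement of $(|\nu_j|)_j$, and $s_1(A)\ge s_2(A)\ge\cdots$ are the singular values of a compact operator $A$ on $H$, then
\[
\|\nu\|_{\ell^{p,1}}:=\sum_{j\ge1}j^{1/p-1}\nu_j^*,
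\qquad
\|A\|_{\FS^{r,\infty}(H)}:=\sup_{j\ge1}j^{1/r}s_j(A).
\]
\end{definition}

The two hypotheses on $U$ are those of \cite{HT}, which follow \cite{KT}.

\begin{assumption}[Energy estimate]\label{ass:energy}
The family $U(t)$ is strongly continuous, and $B:=\sup_{t\in I}\|U(t)\|_{H\to L^2(X)}$ satisfies $0<B<\infty$.
\end{assumption}

\begin{assumption}[Dispersive estimate]\label{ass:disp}
For some $\sigma>1/2$ and $C_0>0$,
\[
\|U(t)U(\tau)^*\|_{L^1(X)\to L^\infty(X)}\le C_0|t-\tau|^{-\sigma}
\qquad(t,\tau\in I,\ t\ne\tau).
\]
\end{assumption}

\begin{theorem}[Endpoint estimate of Hadama and Toyoshima]\label{thm:main}
Under Assumptions \ref{ass:energy} and \ref{ass:disp}, put
\[
p=\frac{2\sigma+1}{2\sigma},\quad q=\frac{2\sigma+1}{2\sigma-1},\quad r=2\sigma+1,\quad
C=\Big(32+\frac{8}{2\sigma-1}\Big)C_0^{2/r}B^{2(r-2)/r}.
\]
Every orthonormal system $(\ph_j)_j$ in $H$ and every $\nu\in\ell^{p,1}$ satisfy
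\begin{equation}\label{eq:restricted}
\bigg\|\sum_j\nu_j|U(t)\ph_j|^2\bigg\|_{L^p(I;L^q(X))}\le C\|\nu\|_{\ell^{p,1}}.
\end{equation}
For every $V\in L^r(I;L^{r/2}(X))$, the operator $A_V:=\int_IU(t)^*V(t)U(t)\,dt$ is compact, and
\begin{equation}\label{eq:weak}
\|A_V\|_{\FS^{r,\infty}(H)}\le C\|V\|_{L^r(I;L^{r/2}(X))}.
\end{equation}
\end{theorem}

\begin{remark}
The integral defining $A_V$ is a weak one:
\begin{equation}\label{eq:form}
\langle\psi,A_V\ph\rangle=\int_I\int_XV\,\overline{U(t)\psi}\;U(t)\ph\,d\mu\,dt .
\end{equation}
Absolute convergence is part of what we prove. If $V$ is bounded and supported in a bounded time interval, then $A_V\ph$ is the usual $H$-valued integral.
\end{remark}

\begin{remark}[Comparison with earlier proofs]
The proof in \cite{HT} reduces to dyadic step functions $V$, shows that $\sqrt V\,UU^*\sqrt V$ is compact, and splits this operator into a near part and a far part. The far part is Hilbert--Schmidt. Most of the work goes into the near part, which is decomposed again by level differences and by spectral bands. Each piece is bounded in operator norm or in a Schatten norm at a nearly extremal spectral scale, and the resulting double series is summed and absorbed. Feng, Lee, and Lee \cite{FLL} adapt this spectral argument to fractal measures in time. Hadama \cite{H} uses the same splitting, again with absorption, to reprove the Keel--Tao endpoint for a single function.

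We take two things from \cite{HT}: the threshold \eqref{eq:ell} that separates near from far, and the Hilbert--Schmidt treatment of the far part. Lemma \ref{lem:far} is a continuous version of their far part estimate. The new step is Lemma \ref{lem:near}, which replaces the whole analysis of the near part by one expectation. No result of \cite{HT} is assumed.
\end{remark}

\subsection{Consequences}
For $U(t)=e^{it\Delta}$ on $\R^d$ with $d\ge2$, the assumptions hold with $\sigma=d/2$, and \eqref{eq:restricted} is \eqref{eq:conj}. Further corollaries are derived in \cite{HT} from the statement of Theorem \ref{thm:main}. They include the critical estimate $\alpha=p$ for $d\ge3$ and $(d+1)/(d-1)<q\le d/(d-2)$, the kinetic transport estimate conjectured in \cite{BBGL}, and a Besov refinement of the Strichartz inequality. We refer to \cite{HT} for these deductions.

\subsection{Review of other related works}
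Non-endpoint estimates on abstract measure spaces can be found in \cite{FMSW}. For other recent results on the critical summability exponent, see \cite{G1,G2,GHT}.

The tools used below are classical. Splitting an operator into a bounded part and a Hilbert--Schmidt part to obtain a weak Schatten bound is the method of Cwikel \cite{Cw}. Lemma \ref{lem:BB} is an operator form of the inequality of Boas \cite{Bo} and Bellman \cite{Be}, and applying such inequalities to well-spaced points is familiar from the Hal\'asz--Montgomery method \cite{Mo}. Choosing points at random and then removing conflicts is the deletion method of probabilistic combinatorics \cite[Chapter 3]{AS}. To our knowledge, it has not been applied to this problem before.

\section{Key ideas}

Both parts of Theorem \ref{thm:main} follow quickly from a bound for $\iint V\rho_N$, where $V\ge0$ and $\rho_N=\sum_{j\le N}|U(t)\ph_j|^2$. By the layer cake formula, this is an integral over points $\om=(t,h)$, each consisting of a time and a height:
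\[
\iint V\rho_N=\int\sum_{j\le N}\|T_\om\ph_j\|^2\,d\om,
\qquad T_\om=\one_{\{V(t,\cdot)>h\}}U(t).
\]
Suppose that the integral were a finite sum over points whose times are far apart. The energy estimate would control the diagonal of the matrix $(T_\om T_{\om'}^*)$, and the dispersive estimate would control all other entries. Bessel's argument would then finish the proof.

We reach this situation by sampling. A point has a set of near neighbours of infinite measure, but those of \emph{lower} height occupy measure at most $8\lambda$, where $\lambda$ is a free parameter. We therefore choose random points with density about $1/(16\lambda)$, and discard a point whenever a lower near neighbour has also been chosen. One member of every near pair is the higher one, so no near pair is left. On the other hand, each point survives with probability at least $1/2$, so on average the surviving sum still controls the whole integral.

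\section{Preliminaries}

\subsection{Notation and definitions}
We abbreviate $\|V\|:=\|V\|_{L^r(I;L^{r/2}(X))}$ and put $a:=2\sigma-1=r-2>0$. The exponents dual to $p$ and $q$ are $r$ and $r/2$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_{\FS^2}$. Functions on $I\times X$ are taken to be jointly measurable; strong continuity provides such a representative of $U(t)\ph$. For an orthonormal system $(\ph_j)_j$, we write
\[
\rho_N(t,x):=\sum_{j=1}^N|(U(t)\ph_j)(x)|^2 .
\]

\subsection{Basic lemmas from operator theory}
The first lemma is the standard Hilbert--Schmidt form of the dispersive estimate.

\begin{lemma}\label{lem:HS}
If $E,F\subset X$ have finite measure and $t\ne\tau$, then
\[
\|\one_EU(t)U(\tau)^*\one_F\|_{\FS^2}^2\le C_0^2|t-\tau|^{-2\sigma}\mu(E)\mu(F).
\]
\end{lemma}

\begin{proof}
By Assumption \ref{ass:disp} and the Cauchy--Schwarz inequality, $R:=U(t)U(\tau)^*\one_F$ maps $L^2(X)$ to $L^\infty(X)$ with norm at most $c:=C_0|t-\tau|^{-\sigma}\mu(F)^{1/2}$. Let $e_1,\dots,e_n$ be orthonormal in $L^2(X)$. For almost every $x$, we have $|\sum_iz_i(Re_i)(x)|\le c|z|$ for all $z$ in a countable dense subset of $\C^n$, and hence $\sum_i|(Re_i)(x)|^2\le c^2$. Integrating over $E$ and taking the supremum over $e_1,\dots,e_n$ gives the claim.
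\end{proof}

The second lemma is the only place where the proof takes advantage of orthogonality.

\begin{lemma}[Boas--Bellman inequality for operators]\label{lem:BB}
Let $(T_i)_{i\in J}$ be a finite family of operators from $H$ to $L^2(X)$ with norms at most $B$. If $\ph_1,\dots,\ph_N$ are orthonormal, then
\[
\sum_{i\in J}\sum_{j=1}^N\|T_i\ph_j\|^2
\le B^2N+N^{1/2}\bigg(\sum_{i,i'\in J,\ i\ne i'}\|T_iT_{i'}^*\|_{\FS^2}^2\bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
Define $T:H\to L^2(X)^J$ by $T\ph=(T_i\ph)_{i\in J}$. Split the block matrix $TT^*=(T_iT_{i'}^*)_{i,i'}$ into its diagonal part $D$ and its off-diagonal part $R$. Then $D$ has norm at most $B^2$, and $\|R\|_{\FS^2}^2$ is the sum in parentheses. Let $Q$ be the orthogonal projection onto the span of $T\ph_1,\dots,T\ph_N$. Since $Q$ has rank at most $N$,
\[
\sum_{j=1}^N\|T\ph_j\|^2=\sum_{j=1}^N\|QT\ph_j\|^2\le\|QT\|_{\FS^2}^2
=\Tr\big(Q(D+R)Q\big)\le B^2N+N^{1/2}\|R\|_{\FS^2}.\qedhere
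\]
\end{proof}

\section{The near-far decomposition}

Fix $\lambda>0$ and $V\ge0$ with $\|V\|<\infty$. After changing $V$ for a null set of times, we have $V(t)\in L^{r/2}(X)$ for every $t$. Equip $\Omega:=I\times(0,\infty)$ with Lebesgue measure. For $\om=(t,h)\in\Omega$, put
\[
E_\om:=\{x\in X:V(t,x)>h\},\qquad m(\om):=\mu(E_\om)<\infty,\qquad T_\om:=\one_{E_\om}U(t).
\]
Each $T_\om$ has norm at most $B$. Following \cite{HT}, define
\begin{equation}\label{eq:ell}
\ell(h,k):=\lambda\max(h,k)^{-1/4}\min(h,k)^{-3/4}.
\end{equation}
Two points $\om=(t,h)$ and $\om'=(\tau,k)$ are called \emph{far} if $|t-\tau|>\ell(h,k)$, and \emph{near} otherwise. Set
\[
K(\om,\om'):=
\begin{cases}
C_0^2|t-\tau|^{-2\sigma}m(\om)m(\om')&\text{if $\om,\om'$ are far},\\
0&\text{if $\om,\om'$ are near},
\end{cases}
\qquad
\CE:=\iint_{\Omega\times\Omega}K\,d\om\,d\om'.
\]
Lemma \ref{lem:HS} says that
\begin{equation}\label{eq:farpair}
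\|T_\om T_{\om'}^*\|_{\FS^2}^2\le K(\om,\om')\qquad\text{whenever $\om,\om'$ are far}.
\end{equation}

\subsection{Far part}

\begin{lemma}[Far part estimate]\label{lem:far}
We have $\CE\le16\,a^{-2}C_0^2\lambda^{-a}\|V\|^r$.
\end{lemma}

\begin{proof}
We use the inequality
\[
m(t,h)m(\tau,k)\le\tfrac12(h/k)^{r/2}m(t,h)^2+\tfrac12(k/h)^{r/2}m(\tau,k)^2 .
\]
By symmetry, its two terms contribute equally to the integral. Since $\int_{|s|>\ell}|s|^{-2\sigma}ds=2a^{-1}\ell^{-a}$, integration in $\tau$ yields
\[
\CE\le\frac{2C_0^2}{a}\int_I\int_0^\infty m(t,h)^2\int_0^\infty(h/k)^{r/2}\ell(h,k)^{-a}\,dk\,dh\,dt .
\]
By \eqref{eq:ell} and $a=r-2$, the innermost integral is
\[
\lambda^{-a}h^{r-1}\int_0^\infty\min\Big(\frac hk,\frac kh\Big)^{a/4}\frac{dk}{k}=\frac8a\,\lambda^{-a}h^{r-1}.
\]
Finally, Chebyshev's inequality gives $h^{r/2}m(t,h)\le\|V(t)\|_{L^{r/2}}^{r/2}$, so that
\[
\int_0^\infty h^{r-1}m(t,h)^2\,dh
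\le\|V(t)\|_{L^{r/2}}^{r/2}\int_0^\infty h^{r/2-1}m(t,h)\,dh
=\frac2r\|V(t)\|_{L^{r/2}}^r .
\]
Integrate in $t$ and use $r>2$.
\end{proof}

\subsection{Near part}
For $\om=(t,h)$, let
\[
\Gamma(\om):=\{(\tau,k)\in\Omega:k\le h,\ |t-\tau|\le\ell(h,k)\}
\]
be the set of its lower near neighbours. Two points $\om,\om'$ are near exactly when $\om'\in\Gamma(\om)$ or $\om\in\Gamma(\om')$. Moreover,
\begin{equation}\label{eq:Gamma}
|\Gamma(\om)|\le\int_0^h2\lambda h^{-1/4}k^{-3/4}\,dk=8\lambda .
\end{equation}
These two facts are all we need to know about near pairs.

\begin{lemma}[Removal of the near part]\label{lem:near}
If $\ph_1,\dots,\ph_N$ are orthonormal, then
\[
\int_I\int_XV\rho_N\,d\mu\,dt\le32\lambda B^2N+2(N\CE)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $\om=(t,h)$, put
\[
g(\om):=\sum_{j=1}^N\|T_\om\ph_j\|^2=\int_{E_\om}\rho_N(t,x)\,d\mu(x).
\]
By Tonelli's theorem, $g$ is measurable and $\int_\Omega g=\iint V\rho_N$. By monotone convergence, it suffices to bound $\int_{\Omega_0}g$ for a set $\Omega_0\subset\Omega$ of measure $M\in(0,\infty)$.

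Let $n:=\lceil M/(16\lambda)\rceil$, and let $\om_1,\dots,\om_n$ be independent random points, each uniformly distributed in $\Omega_0$. Keep the indices in
\[
J:=\{i:\om_{i'}\notin\Gamma(\om_i)\text{ for all }i'\ne i\}.
\]
For distinct $i,i'\in J$, the points $\om_i$ and $\om_{i'}$ are far. Hence Lemma \ref{lem:BB} and \eqref{eq:farpair} give, for every outcome,
\begin{equation}\label{eq:sample}
\sum_{i\in J}g(\om_i)\le B^2N+N^{1/2}\bigg(\sum_{i\ne i'}K(\om_i,\om_{i'})\bigg)^{1/2},
\end{equation}
where we have extended the last sum to all distinct $i,i'\in\{1,\dots,n\}$.

Now take expectations. By \eqref{eq:Gamma} and the union bound,
\[
\mathbb P(i\notin J\mid\om_i)\le(n-1)\frac{8\lambda}{M}\le\frac12 ,
\]
so the left-hand side of \eqref{eq:sample} has mean at least $\frac{n}{2M}\int_{\Omega_0}g$. The sum in parentheses has mean at most $n^2\CE/M^2$. By concavity of the square root,
\[
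\frac{n}{2M}\int_{\Omega_0}g\le B^2N+\frac nM(N\CE)^{1/2}.
\]
Multiplying by $2M/n$, which is at most $32\lambda$, proves the lemma.
\end{proof}

\begin{remark}
The powers $1/4$ and $3/4$ in \eqref{eq:ell} could be replaced by $\theta$ and $1-\theta$ for any $0<\theta<1/2$. The condition $\theta>0$ makes the integral in \eqref{eq:Gamma} finite, and $\theta<1/2$ does the same for the $k$-integral in Lemma \ref{lem:far}.
\end{remark}

\section{Proof of the main theorem}

\subsection{Estimate for $N$ functions}

\begin{proposition}\label{prop:N}
If $V\ge0$ and $\ph_1,\dots,\ph_N$ are orthonormal, then
\[
\int_I\int_XV\rho_N\,d\mu\,dt\le CN^{1/p}\|V\|,
\]
with $C$ as in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
We may assume $0<\|V\|<\infty$. Choose $\lambda:=(C_0^2B^{-4}N^{-1})^{1/r}\|V\|$. Then $C_0^2\|V\|^r=\lambda^rB^4N$, and Lemma \ref{lem:far} becomes $N\CE\le16a^{-2}(\lambda B^2N)^2$. By Lemma \ref{lem:near},
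\[
\int_I\int_XV\rho_N\,d\mu\,dt\le\Big(32+\frac8a\Big)\lambda B^2N=CN^{1-1/r}\|V\| .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
What remains is routine. We start with \eqref{eq:restricted}. By Proposition \ref{prop:N} and duality for mixed Lebesgue norms,
\[
\|\rho_N\|_{L^p(I;L^q(X))}\le CN^{1/p}\le C\sum_{j=1}^Nj^{1/p-1}.
\]
Discard the terms with $\nu_j=0$, and relabel the others so that $|\nu_j|=\nu_j^*$. Since $\nu_j^*\to0$, we have $\sum_j|\nu_j||U(t)\ph_j|^2=\sum_N(\nu_N^*-\nu_{N+1}^*)\rho_N$. The triangle inequality now gives
\[
\bigg\|\sum_j\nu_j|U(t)\ph_j|^2\bigg\|_{L^p(I;L^q(X))}
\le C\sum_{N\ge1}(\nu_N^*-\nu_{N+1}^*)\sum_{j=1}^Nj^{1/p-1}
=C\|\nu\|_{\ell^{p,1}} .
\]

We turn to \eqref{eq:weak}, where $V$ may be complex-valued. Let $(\ph_j)_{j\le N}$ and $(\psi_j)_{j\le N}$ be two orthonormal systems. The Cauchy--Schwarz inequality and Proposition \ref{prop:N}, applied to $|V|$ and each system, show that
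\begin{equation}\label{eq:two}
\sum_{j=1}^N\int_I\int_X|V|\,|U(t)\psi_j|\,|U(t)\ph_j|\,d\mu\,dt\le CN^{1/p}\|V\| .
\end{equation}
By the case $N=1$, the integral \eqref{eq:form} converges absolutely and defines a bounded operator $A_V$. Let $A_V=W|A_V|$ be its polar decomposition. Given $\zeta>0$, take any orthonormal $\ph_1,\dots,\ph_N$ in the range of $\one_{[\zeta,\infty)}(|A_V|)$. The vectors $\psi_j:=W\ph_j$ are orthonormal too, and $\langle\psi_j,A_V\ph_j\rangle=\langle\ph_j,|A_V|\ph_j\rangle\ge\zeta$. Hence \eqref{eq:two} gives
\[
\zeta N^{1/r}\le C\|V\| .
\]
Thus $\one_{[\zeta,\infty)}(|A_V|)$ has finite rank for every $\zeta>0$, and $A_V$ is compact. Whenever $s_N(A_V)>0$, we may take $\zeta=s_N(A_V)$, and \eqref{eq:weak} follows. \qed

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{Be}
R. Bellman, \emph{Almost orthogonal series}, Bull. Amer. Math. Soc. \textbf{50} (1944), 517--519.

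\bibitem{BBGL}
J. Bennett, N. Bez, S. Guti\'errez, and S. Lee, \emph{On the Strichartz estimates for the kinetic transport equation}, Comm. Partial Differential Equations \textbf{39} (2014), 1821--1826.

\bibitem{BHLNS}
N. Bez, Y. Hong, S. Lee, S. Nakamura, and Y. Sawano, \emph{On the Strichartz estimates for orthonormal systems of initial data with regularity}, Adv. Math. \textbf{354} (2019), 106736.

\bibitem{Bo}
R. P. Boas, \emph{A general moment problem}, Amer. J. Math. \textbf{63} (1941), 361--370.

\bibitem{Cw}
M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. (2) \textbf{106} (1977), 93--100.

\bibitem{FLL}
G. Feng, J. B. Lee, and S. Lee, \emph{Orthonormal Strichartz estimates over fractal time}, arXiv:2610.18042.

\bibitem{FMSW}
G. Feng, S. S. Mondal, M. Song, and H. Wu, \emph{Orthonormal Strichartz inequalities and their applications on abstract measure spaces}, arXiv:2409.14044.

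\bibitem{FLLS}
R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, \emph{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{FS}
R. L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017), 1649--1691.

\bibitem{G1}
Y. Gong, \emph{Critical Strichartz estimates for orthonormal systems}, arXiv:2608.22805.

\bibitem{G2}
Y. Gong, \emph{Critical orthonormal Strichartz estimates for Lebesgue spaces}, arXiv:2611.03527.

\bibitem{GHT}
Y. Gong, S. Hadama, and S. Toyoshima, \emph{Sharp orthonormal Strichartz estimates for the Schr\"odinger equation in all remaining cases}, arXiv:2611.23797.

\bibitem{H}
S. Hadama, \emph{An alternative proof of the Keel--Tao endpoint Strichartz estimates}, arXiv:2610.40434.

\bibitem{HT}
S. Hadama and S. Toyoshima, \emph{Endpoint orthonormal Strichartz estimates}, arXiv:2608.21823.

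\bibitem{KT}
M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{Mo}
H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.

\bibitem{Str}
R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\end{thebibliography}

\end{document}
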